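\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper,margin=2.7cm]{geometry}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\dn}{dn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

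\begin{document}

\title[Best rational approximation]{Best rational approximation of functions with slowly varying singularities: a Weyl law with a sharp remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{41A20, 41A25, 47B35}
\keywords{Rational approximation, slowly varying singularities, remainder estimates, Hankel operators, Zolotarev problem}

\begin{abstract}
We study functions on the unit circle with finitely many singularities that are weaker than any power, such as $|\log|x||^{-\alpha}$, $1/\log|\log|x||$ or $\exp(-|\log|x||^\beta)$. We express the least degree of a rational function that approximates such a function to within $\eps$ as an integral of a conformal modulus, with a sharp logarithmic remainder. This is done in the $\BMO$-norm and, for real functions, in the uniform norm. Strong asymptotics of best approximations follow for the whole scale. For a single singularity we also determine exactly when complex approximants are asymptotically better than real ones.
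\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

How fast rational functions approximate a function with an isolated singularity depends on the strength of that singularity. For powers the answer is very precise. Stahl \cite{Stahl} proved that the uniform distance on $[-1,1]$ from $|x|^\alpha$ to the real rational functions of degree $n$ is asymptotic to $4^{1+\alpha/2}|\sin\frac{\pi\alpha}2|e^{-\pi\sqrt{\alpha n}}$.

Less is known about weaker singularities. Consider
\begin{equation}\label{f}
f(x)=\phi(-\log x)\quad(0<x\le\tfrac12),\qquad f(x)=0\quad(-\tfrac12\le x\le0).
\end{equation}
For $\phi(t)=t^{-\alpha}$, Gonchar \cite{Gonchar} placed the uniform error between $cn^{-\alpha}$ and $C(\log n/n)^\alpha$. Orders of approximation for logarithmic singularities were studied further by Pekarski\u{\i} \cite{Pek}, and recently by Mardvilko and Pekarski\u{\i} \cite{MP,Mar}. These are estimates up to constant factors.

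Pushnitski and Yafaev \cite{PY} passed to the $\BMO$-norm. There the errors are singular values of Hankel operators \cite{AAK}, whose asymptotic study goes back to Widom \cite{Widom}. For functions with finitely many logarithmic singularities they proved that the error is $an^{-\alpha}(1+o(1))$ with an explicit $a$. They left the case of the uniform norm open \cite[Remark~1.2]{PY}.

Here we prove a formula for the degree of approximation that holds in both norms, covers a whole scale of singularities weaker than powers, and has a remainder of the best possible order. For logarithmic singularities it determines the degree $n$ to within $O(\log n)$. This precision is also what gives strong asymptotics close to the power scale, where even a relative error $n^{-1/2}$ in the degree would destroy the constant.

\subsection{Rational approximation}

Let $\calR_n$ be the set of rational functions of degree $\le n$. On the unit circle $\bbT$ we exclude poles on $\bbT$, and we call a rational function real if it is real on $\bbT$. Let $H^2_+$ be the Hardy class, let $P_-$ be the projection onto its orthogonal complement, and let $\calR_n^-=P_-\calR_n$. Put
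$$
\rho_n^-(\omega)=\dist_{L^\infty}\{\omega,\calR_n^-+H^2_+\},\qquad
\rho_n^+(\omega)=\rho_n^-(\overline\omega),\qquad
d_n(\omega)=\dist_{L^\infty}\{\omega,\calR_n\}.
$$
For real $\omega$, let $d_n^\bbR(\omega)$ be the uniform distance to the real elements of $\calR_n$. With the norm chosen in \cite{PY}, $\rho_n^-(\omega)$ is the $\BMO$-distance from $P_-\omega$ to $\calR_n$. The $\BMO$-distance from $\omega$ itself is denoted by $\rho_n(\omega)$.

The counting functions
$$
\nu^\pm(\eps),\qquad \nu(\eps),\qquad N(\eps),\qquad N^\bbR(\eps)
$$
are the least $n$ for which $\rho_n^\pm$, $\rho_n$, $d_n$, $d_n^\bbR$, respectively, do not exceed $\eps$. All we need to know about $\rho_n$ is the identity $\nu=\nu^++\nu^-$ \cite[Lemma~2.3]{PY}.

\subsection{Outline of results}

Near a singular point we use a logarithmic coordinate $t$, in which the disc becomes a strip. The two branches of $\omega$ continue into the strip, and their difference is approximately $e^{i\gamma}\phi(t)$ with $\phi>0$. Our main results, Theorems~\ref{BMO} and \ref{UNI}, state that
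\begin{align*}
\nu^-(\eps)&=\sum\int D_0\bigl(\phi(t)/\eps\bigr)\,dt+O\bigl(\log(T/\eps)\bigr),\\
N^\bbR(\eps)&=2\sum\int D\bigl(e^{i\gamma}\phi(t)/\eps\bigr)\,dt+O\bigl(\log(T/\eps)\bigr).
\end{align*}
The sums are over the singular points, and $T$ is the largest of the solutions of $\phi(T)=2\eps$. The numbers $\pi D_0(|a|)$ and $\pi D(a)$ are the moduli of the complement of two unit discs, respectively of two copies of $[-1,1]$, whose centres differ by $a$.

Here are two special cases. We write $K(k)$, $K'(k)$ for the complete elliptic integrals.

\begin{theorem}\label{model}
Let $f$ be given by \eqref{f}. If $\phi(t)=t^{-\alpha}$, $\alpha>0$, then
$$
\dist_{L^\infty(-1/2,1/2)}\{f,\calR_n\}
=\frac12\Bigl(\frac1{\pi n}\int_0^1\frac{K'(t^\alpha)}{K(t^\alpha)}\,dt\Bigr)^{\alpha}
\Bigl(1+O\Bigl(\frac{\log n}n\Bigr)\Bigr).
$$
If $\phi(t)=\exp(-t^\beta)$, $0<\beta<1$, then
$$
\dist_{L^\infty(-1/2,1/2)}\{f,\calR_n\}
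\sim2\exp\Bigl(-\Bigl(\frac{\pi^2(1+\beta)}{2\beta}\,n\Bigr)^{\beta/(1+\beta)}\Bigr).
$$
Both formulas hold for approximants with real as well as with complex coefficients.
\end{theorem}

\begin{remark}
\begin{enumerate}[1.]
\item If all singularities have non-zero leading coefficients, the relative error $o(1)$ in the main theorem of \cite{PY} becomes $O(n^{-1+\delta})$ for every $\delta>0$, and $O(\log n/n)$ for analytic data. Neither estimate can be improved in its class. See Theorem~\ref{LOG} and Proposition~\ref{sharp}.
\item If $\omega$ is real and $\phi$ decays faster than every power of $t$, then $d_n\sim d_n^\bbR\sim2\rho_n$.
\item For real $\omega$ with one singularity, $d_n\sim d_n^\bbR$ if and only if $\sin\gamma=0$ or $\phi$ decays faster than every power. In the remaining case we prove that $\limsup d_n/d_n^\bbR<1$, but we do not find the asymptotics of $d_n$. Nor do we treat complex-valued $\omega$ in the uniform norm.
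\end{enumerate}
\end{remark}

\subsection{Some ideas of the approach}

We construct nearly best approximants. The error curve is almost a circle in the $\BMO$ problem, and the error almost equioscillates in the uniform problem. Making its amplitude slightly less than $\eps$ gives the upper bounds. Making it slightly greater gives the lower bounds, by the argument of de la Vall\'ee Poussin and by a local version of its winding number analogue (for the latter, see \cite{Tref}).

In the $\BMO$ problem the approximant comes from a Riccati equation, which we study by the Pr\"ufer transformation. In the uniform problem it is a trapezoidal rule for a Cauchy integral. This source of rational approximants is due to Stenger \cite{Stenger}, and a variable step is used in \cite{HHT}. We tune the step and the weights to an exactly solvable periodic problem, which for $\gamma=0$ is a form of Zolotarev's problem \cite{Akh}. Our lower bound for complex approximants was suggested by the treatment of the complex Zolotarev problem in \cite{IT}. It is known that complex approximants of a real function can do better than real ones; see \cite{SV,Levin}.

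\subsection{The structure of the paper}

Section~2 contains definitions and two lemmas on lower bounds. In Section~3 we state two technical theorems on approximation near one singular point and derive the main results from them. The technical theorems are proved in Sections~4 and~5.

\section{Background information}

\subsection{Two condensers}

The modulus of the annulus $1<|z|<r$ is $(2\pi)^{-1}\log r$. For complex $a\notin[-2,2]$, let $\Omega_a$ be the Riemann sphere with the slits $\pm a/2+[-1,1]$ removed, and let $\pi D(a)$ be its modulus. Put $D_0(x)=\pi^{-2}\arcosh(x/2)$ for $x>2$. On $[-2,2]$ we set $D=D_0=0$.

Where it is positive, $D(xe^{i\gamma})$ increases strictly with $x$, because after division by $x$ the slits shrink. By Lemma~\ref{per} below, it is continuous in $x$ and
\begin{equation}\label{Das}
D(xe^{i\gamma})=\pi^{-2}\log2x+O(1/x)\quad(x\to\infty),\qquad
D(x)=\frac{K'(2/x)}{2\pi K(2/x)}\quad(x>2).
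\end{equation}

\subsection{Gauges}

Let $\Pi=\{\Re w\ge t_*,\ |\Im w|\le4\}$, where $t_*\geq1$. A \emph{gauge} is a function $\phi$ such that $\phi$ and $\eta=-\phi'/\phi$ are holomorphic and zero-free in $\Pi$, are positive on the real axis, and satisfy
$$
\phi(w)\to0,\qquad\eta(w)\to0,\qquad w\eta'(w)/\eta(w)\ \text{ has a finite limit}
$$
as $\Re w\to\infty$. We also require that the \emph{index} $\alpha=\lim_{t\to\infty}t\eta(t)\in[0,\infty]$ exist. Examples are $1/\log\log w$, $w^{-\alpha}(\log w)^\beta$, $\exp(-w^\beta)$ with $0<\beta<1$, and $\exp(-w/\log w)$. The condition $\eta\to0$ says that $\phi(-\log x)$ varies slowly as $x\to0$.

Since $\int^\infty\eta=\infty$, the limit of $w\eta'/\eta$ is at least $-1$. Hence for large $t$
\begin{equation}\label{gauge}
\frac{\eta(w)}{\eta(t)}=1+O\Bigl(\frac{|w-t|}t\Bigr)\quad(|w-t|\le t/2),\qquad
\eta(t)\ge t^{-3/2},\qquad\log\phi(t)=o(t).
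\end{equation}
From $(\phi/\eta)'=-\phi(1+\eta'/\eta^2)$ we also get
\begin{equation}\label{tail}
\int_t^\infty\phi=O\bigl(\phi(t)/\eta(t)\bigr)\qquad\text{if }\alpha>1.
\end{equation}

\subsection{Lower bounds}

The first part of the next lemma is classical.

\begin{lemma}\label{alt}
Let $\omega$ be real and continuous, and let $M$ points be marked on $q$ disjoint arcs of $\bbT$. Let $r_0$ be a real rational function such that at the marked points $|\omega-r_0|>\eps$, and the signs of $\omega-r_0$ alternate along each arc. Then $N^\bbR(\eps)\ge M-q-\deg r_0$. If $r_1$ has the same property with the opposite signs, then
$$
N(\eps)\ge M-q-\tfrac12(\deg r_0+\deg r_1).
$$
\end{lemma}

\begin{proof}
Let $\|\omega-r\|_\infty\le\eps$. If $r$ is real, then $r-r_0$ vanishes in each of the $M-q$ gaps between marked points. For complex $r$ put $r^*(z)=\overline{r(1/\bar z)}$ and
$$
G=(r-r_0)(r^*-r_1)+(r^*-r_0)(r-r_1).
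$$
This is a real rational function of degree at most $2\deg r+\deg r_0+\deg r_1$. At a marked point, $r$ lies in the open disc with diameter $[r_0,r_1]$, so $G<0$. Each gap contains a point where $r_0=r_1$, and there $G\ge0$. Thus $G$ has at least $2(M-q)$ zeros, counted with multiplicity.
\end{proof}

Let $\partial_n\Theta$ be the outer normal derivative of the harmonic extension of $\Theta\in C^\infty(\bbT)$. Its norm in $L^1(d\theta)$ is invariant under automorphisms of the disc.

\begin{lemma}\label{wind}
Let $H$ be holomorphic in the closed disc and zero-free on $\bbT$, and let $\Theta\ge0$. Then
$$
\int_\bbT\Theta\,d\arg H\ge-\|\partial_n\Theta\|_{L^1}\log\frac{\max_\bbT|H|}{\min_{\supp\Theta}|H|}.
$$
\end{lemma}

\begin{proof}
Assume that $\max|H|=1$. The angular derivative of $\arg H$ is the radial derivative of the subharmonic function $\log|H|$. It is therefore at least the normal derivative of the harmonic extension of $\log|H|$ from $\bbT$. By Green's formula the integral is at least $\int\log|H|\,\partial_n\Theta\,d\theta$. Outside $\supp\Theta$ both factors are non-positive, and the claim follows.
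\end{proof}

\section{Main results}

\subsection{Local approximants}

Let $Z=\{\zeta_1,\dots,\zeta_J\}\subset\bbT$. For $\zeta\in Z$ we use the coordinate
$$
w=\log\frac{\zeta+z}{\zeta-z},\qquad t=\Re w.
$$
It maps the disc onto $|\Im w|<\pi/2$. The point $\zeta e^{i\theta}$, $\pm\theta>0$, goes to $t\pm i\pi/2$ with $t=\log\cot|\theta/2|$. Real translations in $w$ are automorphisms of the disc.

\begin{assumption}\label{as}
The function $\omega$ is real-analytic on $\bbT\setminus Z$ (with complex values). For each $\zeta\in Z$ there are functions $F_\pm=O(e^{\Re w/4})$, holomorphic in $\Pi$, such that $\omega=F_\pm$ on the half-line $\Im w=\pm\pi/2$. For some gauge $\phi$ and some real $\gamma$,
$$
A:=F_+-F_-=e^{i\gamma}\phi\,\bigl(1+O(\eta)\bigr)\quad\text{in }\Pi.
$$
\end{assumption}

The data $\phi,\gamma,\alpha$ may depend on the point $\zeta_\ell$, and we add the subscript $\ell$ when necessary. Define $T_\ell=T_\ell(\eps)$ by $\phi_\ell(T_\ell)=2\eps$, and set
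\begin{gather*}
L=\log(1/\eps),\qquad\Lambda=\Lambda(\eps)=L+\max_\ell\log T_\ell,\\
W_0(\eps)=\sum_\ell\int_{t_*}^\infty D_0(\phi_\ell(t)/\eps)\,dt,\qquad
W(\eps)=2\sum_\ell\int_{t_*}^\infty D(e^{i\gamma_\ell}\phi_\ell(t)/\eps)\,dt.
\end{gather*}
If all indices are positive, then $\Lambda=O(L)$.

Fix a large $t_0$ and let $\Sigma=\{\Re w\ge t_0,\ |\Im w|\le\pi/2\}$. A \emph{local approximant} at $\zeta$ is a function $R$, defined for each small $\eps$ and meromorphic on $\Sigma$, with the following properties. Its poles are simple, real and finite in number, and $R=O(e^{\Re w/4})$ at infinity. On every bounded part of $\Sigma$, uniformly in $\eps$,
\begin{equation}\label{loc}
\iint|R|=O(1),\qquad R=O(1)\ \text{ for }|\Im w|\ge\tfrac12,\qquad E=O(\eps).
\end{equation}
Here $E=\omega-R$ is the \emph{error}, defined on the two half-lines $\Im w=\pm\pi/2$.

The next two theorems concern a single point $\zeta$ and hold for every sufficiently large $t_0$.

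\begin{theorem}\label{disc}
Under Assumption~\ref{as}, put $n(t)=\int_{t_*}^tD_0(\phi/\eps)$. There is a local approximant with $n(\infty)+O(\Lambda)$ poles and $|E|\le\eps(1-\eta(t))$. There is another one, with $n(\infty)+O(\Lambda)$ poles, for which
$$
\eps(1+\eta(t))\le|E|\le2\eps,\qquad\arg E(t\pm i\pi/2)=\pm2\pi n(t)+O(\Lambda).
$$
\end{theorem}

\begin{theorem}\label{slit}
Suppose in addition that $\omega$ is real and continuous. Then $n=\int_{t_*}^\infty D(e^{i\gamma}\phi/\eps)$ is finite. Each of the following can be achieved by local approximants with real errors and at most $n+O(\Lambda)$ poles.
\begin{enumerate}[\rm(a)]
\item $|E|\le\eps(1-e^{-t})$.
\item On each half-line there are $2n-O(\Lambda)$ points with $t\ge t_0+2$ at which $E$ alternates in sign and $|E|\ge\eps(1+e^{-t})$.
\item If $\sin\gamma=0$, two approximants satisfy {\rm(b)} at the same points with opposite signs. If $\alpha=\infty$ and $\lambda>1$ is fixed, the same holds with $2n-o(T)$ points and with the bound $|E|\ge\eps/\lambda$.
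\end{enumerate}
\end{theorem}

\subsection{From local to global approximants}

Let $\chi_\ell$ be smooth on $\bbT$, with $0\le\chi_\ell\le1$, equal to $0$ for $t\le t_0+1$ and to $1$ for $t\ge t_0+2$ in the coordinate of $\zeta_\ell$. For large $t_0$ the supports are disjoint.

\begin{lemma}\label{glue}
Let $R_\ell$ be local approximants at the points $\zeta_\ell$, with errors $E_\ell$ and with $n$ poles in total. Then
$$
P_-\Bigl(\omega-\sum\chi_\ell E_\ell\Bigr)=r+\xi,\qquad r\in\calR^-_{n+O(L)},\qquad|\xi(z)|\le o(\eps)\dist(z,Z)\ \text{ on }\bbT.
$$
\end{lemma}

\begin{proof}
Extend $\chi_\ell$ to be constant on radii. Fix a small $\delta>0$ and a radial cutoff $\chi_0$ equal to $1$ for $|z|\ge1-\delta$ and to $0$ for $|z|\le1-2\delta$. Continuing $\omega$ analytically, define in the disc
$$
G=\chi_0\Bigl(\bigl(1-\sum_{\ell\ge1}\chi_\ell\bigr)\omega+\sum_{\ell\ge1}\chi_\ell R_\ell\Bigr).
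$$
Then $G=\omega-\sum\chi_\ell E_\ell$ on $\bbT$, and $G=O(\dist(z,Z)^{-1/4})$ near $Z$. The distribution $\bar\partial G$ consists of at most $n$ point masses and two functions $g_1$, $g_2$.

The function $g_1$ comes from $\bar\partial\chi_0$. It is supported in $|z|\le1-\delta$, and $\|g_1\|_{L^1}=O(1)$ by \eqref{loc}. The function $g_2$ equals $\chi_0(R_\ell-F_\pm)\bar\partial\chi_\ell$ near $\zeta_\ell$. Apply the two-constants theorem to $R_\ell-F_\pm$ in the rectangles $t_0<\Re w<t_0+3$, $\frac12<\pm\Im w<\frac\pi2$. Together with \eqref{loc} it gives
$$
|g_2(z)|\le C\eps^{1-C(1-|z|)}\le C\eps|z|^{-CL}.
$$

By the Cauchy--Pompeiu formula, for $|z|>1$,
$$
P_-G(z)=\frac1\pi\iint\frac{\bar\partial G(u)}{z-u},\qquad\text{where}\quad
\frac1{z-u}=\sum_{j<M}\frac{u^j}{z^{j+1}}+\frac{z^{-M}u^M}{z-u}.
$$
Take $M=[C'L]$ with $C'$ large. Then $\|u^Mg_1\|_{L^1}$ and $\|u^Mg_2\|_{L^3}$ are $o(\eps)$. Hence $P_-G$ is an element of $\calR^-_{n+M}$ plus $z^{-M}\xi_0$, where $\xi_0$ is the Cauchy transform of $u^M(g_1+g_2)$. We have $\xi_0=o(\eps)$ on $\bbT$. In a fixed neighbourhood of $Z$ the function $\xi_0$ is holomorphic and also $o(\eps)$. It remains to subtract from $\xi_0$ the polynomial in $1/z$ of degree $<J$ that interpolates it on $Z$.
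\end{proof}

\subsection{The degree of approximation}

\begin{theorem}\label{BMO}
Under Assumption~\ref{as}, $\nu^-(\eps)=W_0(\eps)+O(\Lambda)$ as $\eps\to0$.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{disc} with Lemma~\ref{glue}, and put $E_*=\sum\chi_\ell E_\ell+\xi$. Then $\omega-r-E_*\in H^2_+$ and $\deg r\le W_0+O(\Lambda)$. Near $Z$ we have $\dist(z,Z)=O(e^{-t})$. So the first approximants of Theorem~\ref{disc} give $|E_*|\le\eps$, which is the upper bound.

Now take the second approximants. Let $\Theta_0$ be smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $\Theta$ be the sum over $\ell$ of $\Theta_0(t-t_0-2)-\Theta_0(t-T_\ell)$, each term written in its own coordinate. The total variation of $\Theta$ and $\|\partial_n\Theta\|_{L^1}$ are $O(1)$. On $\supp\Theta$ we have $|E_*|\ge\eps(1+3\delta)$, where $\delta=(\max T_\ell)^{-2}$. The positive direction on $\bbT$ is that of decreasing $t$ on the upper half-line and of increasing $t$ on the lower one. Integration by parts therefore gives
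$$
\int\Theta\,d\arg E_*=-4\pi W_0+O(\Lambda).
$$

Let $n=\nu^-(\eps)$, and choose $g\in\calR_n^-+H^2_+$ with $\|\omega-g\|_\infty\le\eps(1+\delta)$. There is a Blaschke product $\calB$ of degree at most $n+\deg r$ such that $H_1=\calB(E_*-\omega+g)\in H^\infty$. Put $H(z)=H_1(\varrho z)$, with $\varrho<1$ close to $1$ and such that $H\ne0$ on $\bbT$. Then $|H|\le C\eps$. Since $H$ is a Poisson mean of $H_1$ and $\calB E_*$ is continuous near $\supp\Theta$, we have $|H-\calB E_*|\le\eps(1+2\delta)$ on $\supp\Theta$. On this set, therefore, $|H|\ge\eps\delta$ and $|\arg(H/\calB E_*)|<\pi/2$. By Lemma~\ref{wind},
$$
-C\Lambda\le\int\Theta\,d\arg(\calB E_*)\le2\pi(n+\deg r)-4\pi W_0+O(\Lambda).
$$
Hence $n\ge W_0-O(\Lambda)$.
\end{proof}

If $\overline\omega$ also satisfies Assumption~\ref{as}, this theorem determines $\nu^+$ and $\nu$ as well.

\begin{theorem}\label{UNI}
Let $\omega$ be real and continuous and satisfy Assumption~\ref{as}. Then
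$$
N^\bbR(\eps)=W(\eps)+O(\Lambda).
$$
If $\sin\gamma_\ell=0$ for all $\ell$, then also $N(\eps)=W(\eps)+O(\Lambda)$.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{slit} with Lemma~\ref{glue}. A real function $G$ differs from $2\Re P_-G$ by a constant. So we obtain a real rational $r_0$ with
$$
\deg r_0\le W+O(\Lambda),\qquad\omega-r_0=\sum\chi_\ell E_\ell+2\Re\xi.
$$
Part (a) gives the upper bounds. Parts (b) and (c) give the lower bounds, by Lemma~\ref{alt} with $q=2J$ and $M=2W-O(\Lambda)$.
\end{proof}

The remainders cannot be improved.

\begin{proposition}\label{sharp}
In Theorem~\ref{BMO}, let all indices be positive. For every $M>0$ there is a real-analytic $g$ on $\bbT$ such that $\omega+g$ satisfies $\nu^-(\eps)\ge W_0(\eps)+ML$ along a sequence $\eps\to0$. If $g\in C^\infty$ is allowed, $ML$ can be replaced by any given function of the form $\eps^{-o(1)}$. The same holds for $N^\bbR$ and $W$ in Theorem~\ref{UNI}, with real $g$.
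\end{proposition}

\begin{proof}
Fix a real trigonometric polynomial $Q$ with $|Q|\le e^{-t}/4$ on the arcs $t\ge t_0$ and $Q\ge2$ on some other arc $I$. Let $g=Q\sum\eps_jz^{-n_j}$, where $\eps_{j+1}/\eps_j\to0$ and $n_{j-1}/n_j\to0$. Repeat the proof of the lower bound with $\eps=\eps_j$. Add the $P_-$-part of the terms with numbers $<j$ to $r$, add the remaining terms to $E_*$, and add a fixed bump supported in $I$ to $\Theta$. On $I$ the new error is $\eps Qz^{-n_j}(1+o(1))$. We obtain
$$
\nu^-(\eps_j)\ge W_0(\eps_j)+cn_j-n_{j-1}-CL,
$$
with $c,C$ independent of the sequences. If $n_j$ is a large multiple of $\log(1/\eps_j)$, then $g$ is analytic. If $n_j=\eps_j^{-o(1)}$, then $g\in C^\infty$. For $N^\bbR$ use $\Re g$, which gives $cn_j$ additional alternation points in $I$.
\end{proof}

\subsection{Strong asymptotics}

For small $\eps$ the functions $W_0$ and $W$ are continuous and strictly decreasing, so they have inverses.

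\begin{theorem}\label{strong}
Under Assumption~\ref{as}, $\rho_n^-\sim W_0^{-1}(n)$ as $n\to\infty$. If $\omega$ is real and continuous, then $d_n^\bbR\sim W^{-1}(n)$, and the following statements hold.
\begin{enumerate}[\rm(i)]
\item If for each $\ell$ either $\sin\gamma_\ell=0$ or $\alpha_\ell=\infty$, then $d_n\sim d_n^\bbR$.
\item If $\alpha_\ell=\infty$ for all $\ell$, then $d_n\sim2\rho_n$.
\item If $J=1$, $\sin\gamma\ne0$ and $\alpha<\infty$, then $\limsup d_n/d_n^\bbR<1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\lambda>1$. By \eqref{Das} and strict monotonicity, $D(xe^{i\gamma})-D(xe^{i\gamma}/\lambda)\ge c\min\{1,x-2\}$ for $x\ge2$, and the same holds for $D_0$. For $x=\phi(t)/\eps$ we have $x\ge4$ if $t\le T(2\eps)$. By \eqref{gauge}, $x-2\ge cT(\eps)^{-1/2}$ if $t\le T(\eps)/2$. Hence
\begin{equation}\label{incr}
W(\eps)-W(\lambda\eps)\ge c\sum_\ell\bigl(T_\ell(2\eps)+T_\ell(\eps)^{1/2}\bigr),
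\end{equation}
and likewise for $W_0$. By \eqref{gauge}, $\Lambda(\eps)$ is of smaller order than the right-hand side. So if $W(\eps_n)=n$ and $n$ is large, then $N^\bbR(\lambda\eps_n)\le n<N^\bbR(\eps_n/\lambda)$. Thus $d_n^\bbR\sim\eps_n$. The proof for $\rho_n^-$ is the same.

If $\alpha_\ell=\infty$, then $T_\ell(2\eps)\sim T_\ell(\eps)$, so \eqref{incr} also dominates errors $o(T_\ell)$. In case (i), Theorem~\ref{slit}(c) and Lemmas~\ref{glue} and \ref{alt} therefore give $N(\eps/\lambda^2)\ge W(\lambda\eps)$ for small $\eps$. This proves (i).

In case (ii), $\phi_\ell(t)/\eps\to\infty$ uniformly for $t\le(1-\delta)T_\ell$, for every $\delta>0$. By \eqref{Das} and \eqref{tail},
\begin{equation}\label{rapid}
W(\eps)=\frac2{\pi^2}\sum_\ell\int_{t_*}^\infty\log_+\frac{2\phi_\ell}\eps\,dt+o(\max T_\ell)=2W_0(\eps/2)+o(\max T_\ell).
\end{equation}
Since $\nu=2\nu^-$ for real $\omega$, this proves (ii). Statement (iii) is proved in Section~\ref{cs}.
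\end{proof}

\subsection{Logarithmic singularities}

The functions considered in \cite{PY} are $C^\infty$ off $Z$, and for small $\pm\theta>0$ they have the form
\begin{equation}\label{PYc}
\omega(\zeta_\ell e^{i\theta})=\sum_{j=0,1}v_{j,\pm}(\theta)\bigl(-\log|\theta|+u_{j,\pm}(\theta)\bigr)^{1-j-\alpha}.
\end{equation}
Here $\alpha>0$, the functions $u_{j,\pm},v_{j,\pm}\in C^\infty$ depend on $\ell$, and $v_{0,+}(0)=v_{0,-}(0)=v_0$. Put
$$
a_\ell=(1-\alpha)v_0\bigl(u_{0,+}(0)-u_{0,-}(0)-i\pi\bigr)+v_{1,+}(0)-v_{1,-}(0).
$$

\begin{theorem}\label{LOG}
Let all $a_\ell\ne0$, and let $B$ be the Beta function. For every $\delta>0$,
$$
\rho_n^-=\frac12\Bigl(\frac{B(\frac1{2\alpha},\frac12)}{2\pi^2n}\sum_\ell|a_\ell|^{1/\alpha}\Bigr)^\alpha\bigl(1+O(n^{-1+\delta})\bigr).
$$
If $\omega$, $u_{j,\pm}$, $v_{j,\pm}$ are real and $\omega$ is continuous, then
$$
d_n^\bbR=\Bigl(\frac2n\sum_\ell\int_0^\infty D(a_\ell t^{-\alpha})\,dt\Bigr)^\alpha\bigl(1+O(n^{-1+\delta})\bigr).
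$$
The last formula also holds for $d_n$ if all $a_\ell$ are real. If $u_{j,\pm}$, $v_{j,\pm}$ are analytic at $0$ and $\omega$ is analytic off $Z$, the relative errors are $O(\log n/n)$.
\end{theorem}

The leading term of the first formula is that of \cite[Theorem~3.5]{PY}.

\begin{proof}
On the two half-lines $-\log|\theta|=w\mp i\pi/2-\log2+O(e^{-2w})$. In the analytic case this gives $A=a_\ell w^{-\alpha}(1+O(1/w))$, so Assumption~\ref{as} holds with $\phi=|a_\ell|w^{-\alpha}$. Replacing $t_*$ by $0$ changes $W_0$ and $W$ by $O(L)$ and makes them multiples of $\eps^{-1/\alpha}$. Since $\int_0^1\arcosh(t^{-\alpha})\,dt=\frac12B(\frac1{2\alpha},\frac12)$, the claims follow from Theorems~\ref{BMO} and \ref{UNI}.

In the smooth case let $f_\pm(t)$ be the right-hand side of \eqref{PYc}, with $u,v$ replaced by their values at $0$ and $-\log|\theta|$ replaced by $t-\log2$. With $y=\cot(\theta/2)$ and a large $M$, put
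$$
\omega_\ell(\zeta_\ell e^{i\theta})=\frac12\sum_\pm\Bigl(1\pm\frac y{\sqrt{1+y^2}}\Bigr)f_\pm\bigl(\tfrac12\log(M+y^2)\bigr).
$$
The previous paragraph applies to $\sum\omega_\ell$. The difference $g=\omega-\sum\omega_\ell$ is a $C^\infty$ function plus functions, supported near the points $\zeta_\ell$, whose $t$-derivatives of all orders $\ge0$ are $O(e^{-t/2})$.

Split the latter into pieces supported in $|t-j|\le1$. After the translation $w\mapsto w-j$, the $j$th piece has $C^k(\bbT)$-norm $O(e^{-j/2})$ for every $k$. Apply Jackson's theorem to the first $O(L)$ pieces and discard the others. This shows that $g$ can be approximated uniformly to within any fixed power of $\eps$ with degree $O(\eps^{-\delta})$, for every $\delta>0$. The approximant is real if $g$ is. Hence the formulas for the counting functions hold for $\omega$ with remainder $O(\eps^{-\delta})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{model}]
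Put $\omega(e^{i\theta})=f(\frac12\cos\theta)$. In the coordinates of $\zeta=\pm i$ we have $-\log|x|=\log(2\cosh t)$. So Assumption~\ref{as} holds with the gauge $\phi$ and $\sin\gamma=0$ at both points, and $W=4\int D(\phi/\eps)\,dt$. The complex distance from $f$ to $\calR_n$ is at least $d_{2n}(\omega)$. The real distance equals $d_{2n}^\bbR(\omega)$, by Chebyshev's alternation theorem and Lemma~\ref{alt}. Now use Theorem~\ref{UNI} and \eqref{Das} for the first formula, and \eqref{incr}, \eqref{rapid} for the second.
\end{proof}

\section{Local approximants with an almost circular error}

Here we prove Theorem~\ref{disc}.

\subsection{A Riccati equation}

Fix $\sigma\in\bbR$, and take $t_0$ large depending on $\sigma$. Put
$$
p(w)=\phi(w+\sigma)/(2\eps)=\cosh\beta,\qquad\lambda=\pi^{-1}\beta\coth\beta.
$$
The function $\lambda$ is even in $\beta$, so it is holomorphic in $p$ for $\Re p>-1$. Let $v$ solve
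\begin{equation}\label{ric}
v'=\lambda\,(v^2+1-p^{-2}),\qquad v(t_0)=0.
\end{equation}
This solution is meromorphic on $\Sigma$ and real on the real axis. We set
$$
R=\tfrac12(F_++F_--iAv),\qquad\text{so that}\qquad E=\tfrac12A\,(\pm1+iv).
$$
On the real axis write $v=\tan\vartheta$, where
\begin{equation}\label{pru}
\vartheta'=\lambda\,(1-p^{-2}\cos^2\vartheta),\qquad\vartheta(t_0)=0.
\end{equation}

\begin{lemma}\label{frozen}
All poles of $v$ in $\Sigma$ are real. With $p=p(t)$, and with a constant independent of $\sigma$ and $\eps$,
\begin{equation}\label{circ}
p\,\bigl(1+iv(t+i\pi/2)\bigr)=\frac{p+1+ipv(t)}{p+1-ipv(t)}+O(\eta(t)).
\end{equation}
\end{lemma}

\begin{proof}
Freeze the coefficients of \eqref{ric} at $t$ and keep the initial value $v(t)$. For $p>1$ the frozen solution is $\tanh\beta\,\tan(\beta(w-w_0)/\pi)$, and it satisfies \eqref{circ} without the error term. By analytic continuation this is true for all $p>0$. We compare the two solutions at $w=t+iy$, $|y|\le\pi/2$. Let $p_*$ be a large constant.

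Let $p\ge p_*$. Then $\pi\lambda=\log p+O(1)$. In the tube $|\vartheta-\vartheta(t)-i\lambda(t)y|\le1$ we have $|\cos^2\vartheta|\le Cp$. So in this tube the true and the frozen right-hand sides of \eqref{pru} equal $\lambda(t)+O(\eta+p^{-1}\log p)$. They have bounded $\vartheta$-derivatives and differ by $O(\eta)$. Hence both solutions stay in the tube, they differ by $O(\eta)$, and $\Im\vartheta\asymp\lambda y$. Since $1+iv=2/(1+e^{-2i\vartheta})$, both claims follow.

Let $p\le p_*$. Then $u=pv$ is a ratio $X_1/X_2$, where
$$
X_1'=\frac\lambda p(p^2-1)X_2+\frac{p'}pX_1,\qquad X_2'=-\frac\lambda pX_1,
$$
and $(X_1(t),X_2(t))$ is a real unit vector. The coefficients are bounded and differ from the frozen ones (with $p'=0$) by $O(\eta)$. So the solutions differ by $O(\eta|y|)$. For the frozen system
$$
X_2(t+iy)=X_2(t)\cosh\frac{\beta y}\pi-iX_1(t)\frac{\sinh(\beta y/\pi)}{\sinh\beta}.
$$
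Here $\beta$ is either real and bounded, or imaginary with $|\beta|\le\pi/2$. Thus $|X_2(t+iy)|\ge c(|X_2(t)|+|y|)$ for both systems, and both claims follow again. We also obtain $|u(t+iy)|\le C(1+|u(t)|)$.
\end{proof}

\subsection{Proof of Theorem~\ref{disc}}

The fraction in \eqref{circ} has modulus $1$ and argument $2\vartheta(t)+O(1)$. Using the symmetry $v(\bar w)=\overline{v(w)}$, we get
$$
|E|=\eps\,\frac{\phi(t)}{\phi(t+\sigma)}(1+O(\eta))=\eps\bigl(1+\sigma\eta+O(\eta)\bigr),\qquad
\arg E(t\pm i\pi/2)=\pm2\vartheta(t)+O(1).
$$
The two approximants are obtained by taking $\sigma$ large negative and large positive.

Next we show that
\begin{equation}\label{count}
\vartheta(t)=\pi n(t)+O(\Lambda).
\end{equation}
For $t<T-\sigma$ we have $p>1$. Define $\vartheta_1$ by $\tan\vartheta_1=\coth\beta\tan\vartheta$ and $|\vartheta_1-\vartheta|<\pi/2$. Then
$$
\vartheta_1'=\beta/\pi+\tfrac12\sin2\vartheta_1\,(\log\coth\beta)'.
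$$
The function $\log\coth\beta$ is positive and increasing. By \eqref{gauge} it is $O(\log T)$ at $t=T-\sigma-1$. The shift by $\sigma$ changes $\int\beta$ by $O(L)$. This gives \eqref{count} for $t\le T-\sigma-1$. On the next unit interval $\vartheta'=O(1)$. After that $p<1$, so $\vartheta'<0$ when $\vartheta\in\pi\bbZ$ and $\vartheta'>0$ when $\vartheta\in\pi/2+\pi\bbZ$. Hence $\vartheta$ changes by $O(1)$ on the remaining half-line, and \eqref{count} follows.

The poles of $v$ are the points where $\vartheta\in\pi/2+\pi\bbZ$, and there $\vartheta'>0$. So they are simple, and their number is $n(\infty)+O(\Lambda)$.

For large $t$ we have $u'\ge cu^2$ whenever $|u|\ge2$. As there are finitely many poles, $u$ is eventually bounded on the real axis, and hence in $\Sigma$. Thus $Av=O(\eps u)$ is bounded at infinity. On a bounded part of $\Sigma$ we have $\vartheta'=\pi^{-1}L(1+o(1))$ as $\eps\to0$. The tangent is periodic, locally integrable, and bounded away from the real axis, so \eqref{loc} holds. \qed

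\section{Local approximants with a real error}

Here we prove Theorems~\ref{slit} and \ref{strong}(iii). Replacing $\omega$ by $-\omega$ if necessary, we assume that $0\le\gamma<\pi$.

\subsection{Cauchy integrals with real boundary values}

Let $\mu$ be a complex measure on $\bbR$ with uniformly bounded mass on unit intervals. We write $\mu(f)=\int f\,d\mu$ and put
$$
\calC\mu(w)=\frac1{2\pi}\int\frac{i\,d\Re\mu(s)}{\sinh(w-s)}-\frac1{2\pi}\int\bigl(\coth(w-s)+\tanh s\bigr)\,d\Im\mu(s).
$$
Near the real axis $\calC\mu$ has the same singularities as $\frac1{2\pi i}\int\frac{d\mu(s)}{s-w}$. So its jump is the density of $\mu$, and it has simple poles at isolated atoms. Its boundary values are real: $\calC\mu(t\pm i\pi/2)=\pm U(t)+V(t)$, where
\begin{equation}\label{UV}
U(t)=\frac1{2\pi}\Re\mu\bigl(\sech(t-\cdot)\bigr),\qquad
V(t)=-\frac1{2\pi}\Im\mu\bigl(\tanh(t-\cdot)+\tanh\bigr).
\end{equation}

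As a first application take $\mu=A\,ds$ on $[t_*,\infty)$. The functions $F_\pm-\calC\mu$, $\pm\Im w>0$, form one holomorphic function in $\Sigma$. It is real on both half-lines and is $O(e^{\Re w/4})$. By reflection it is a holomorphic function of $e^{-w}$ near $0$. If $\gamma\ne0$, then $U\to0$ and $V'\sim-\pi^{-1}\phi\sin\gamma$. The continuity of $\omega$ therefore implies
\begin{equation}\label{int}
\int^\infty\phi<\infty\quad\text{and}\quad\alpha\ge1\qquad\text{if }\gamma\ne0.
\end{equation}

\subsection{The periodic problem}

Let $a=xe^{i\gamma}\notin[-2,2]$, $D=D(a)$ and $P=1/D$. Constants may depend on $\gamma$.

\begin{lemma}\label{per}
There is a real $h=h(a)$ with the following property. Put $\kappa=(a+h)P$ and
$$
\mu_a=a\,ds-\kappa\sum_{k\in\bbZ}\delta_{kP},
$$
and let $U_a,V_a$ be given by \eqref{UV}. Then $U_a$ is even, $V_a$ is odd, both are $P$-periodic, and $\pm U_a+V_a$ has range $[-1,1]$. Moreover, the following statements hold.
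\begin{enumerate}[\rm(i)]
\item For large $x$, the functions $h$ and $D-\pi^{-2}\log2x$ are holomorphic in $1/x$ and vanish at $1/x=0$. Also $\pm U_a+V_a=\mp\cos(2\pi Dt\pm\gamma)+O(1/x)$.
\item For bounded $x$, $\kappa$ is a bounded Lipschitz function of $\log x$.
\item If $\gamma=0$, then $V_a=0$, $U_a(0)=-1$, $U_a(P/2)=1$, and $D$ is given by \eqref{Das}. For bounded $x$ we have $e^{-P/2}\asymp x-2$ and $|dP/dx|\le C/(x-2)$.
\item If $\gamma\ne0$, then $V_a>0$ on $(0,P/2)$, and $\log P$ is a Lipschitz function of $\log x$. As $x\to0$ we have $D=(2\pi)^{-1}x\sin\gamma\,(1+O(\sqrt x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi_a$ map the cylinder $\{|\Im w|<\pi/2\}/P\bbZ$ conformally onto $\Omega_a$, taking the upper edge to the slit centred at $-a/2$. The symmetry $z\mapsto-z$ of $\Omega_a$ fixes $\infty$ and corresponds to $w\mapsto w_0-w$ with real $w_0$. So after a translation $\Phi_a$ is odd and has its pole at $0$. Denote the residue by $\kappa/(2\pi i)$, and define $\mu_a$ with this $\kappa$.

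The function $\Phi_a\pm a/2-\calC\mu_a$, $\pm\Im w>0$, is holomorphic in the strip. It is odd, real on the boundary, and of at most linear growth. Hence it vanishes. This gives the range and the periodicity. Since $V_a'$ has mean zero, $h=\kappa D-a$ is real. By Poisson summation,
\begin{equation}\label{four}
U_a=-\frac h2-(\Re a+h)\sum_{j\ge1}\frac{\cos2\pi jDt}{\cosh\pi^2jD},\qquad
V_a=\Im a\sum_{j\ge1}\frac{\sin2\pi jDt}{\sinh\pi^2jD}.
\end{equation}
Note that $|U_a|,|V_a|\le1$, and so $|h|\le2$.

(i) Write $e^{-\pi^2D}=\varrho/(2x)$. As $x\to\infty$ we have $D\to\infty$, and by \eqref{four}
$$
U_a+V_a=-h/2-\varrho\bigl(\cos(2\pi Dt+\gamma)+o(1)\bigr).
$$
So $\varrho\to1$ and $h\to0$. Now regard $1/x,\varrho,h$ in \eqref{four} as independent variables near $0,1,0$. The maximum and the minimum of $U_a+V_a$ are non-degenerate, so they are analytic in these variables. At $1/x=0$ they equal $-h/2\pm\varrho$. The implicit function theorem gives (i).

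(iii) Define the elliptic modulus $k$ by $K'/K=\pi D$. Then \eqref{four} reads
$$
U_a=x/2-\pi^{-1}(x+h)K\dn(2KDt).
$$
The range of $\dn$ is $[k',1]$. Hence $k'=(x-2)/(x+2)$ and $\kappa=\pi^2(x+2)/(2K')$. Further, $P=\pi K/K'$ equals $2\log(4/k')$ plus a function analytic at $k'=0$. Landen's transformation gives the second formula in \eqref{Das}. This proves (iii), and also (ii) for $\gamma=0$.

(iv) By \eqref{four}, $V_a$ is a positive multiple of Jacobi's zeta function at $2KDt$, which is positive for $0<t<P/2$. For small $x$, the rectangle between the slits gives $\pi D\le\Im a/(2-x)$. On the other hand,
$$
1\ge V_a(\log P)=(2\pi)^{-1}P\Im a\,\bigl(1+O(P^{-1}\log P)\bigr).
$$
These two bounds give the asymptotics of $D$.

Let $a'=(1+\delta)a$ with small $\delta>0$. The real-linear map that fixes $\bbR$ pointwise and sends $a$ to $a'$ is a $(1+O(\delta))$-quasiconformal map of $\Omega_a$ onto $\Omega_{a'}$. So $\log P$ changes by $O(\delta)$.

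It remains to prove (ii) for $\gamma\ne0$. The bound $|U_a(0)|\le1$ controls $\Re\kappa$, and the first Fourier coefficient of $V_a$ controls $\Im\kappa$. Hence $\Phi_a$ and $\Phi_a'$ are uniformly bounded near a fixed small circle around $0$. The linear map above lifts to a quasiconformal self-map of the strip that fixes $0$ and both ends. Transplant it to the disc and reflect. A $(1+O(\delta))$-quasiconformal map of the sphere fixing $0,1,\infty$ differs from the identity by $O(\delta)$ on compact sets \cite{AB}. Therefore $\Phi_{a'}-\Phi_a=O(\delta)$ on the small circle, and the residues differ by $O(\delta)$.
\end{proof}

By (iv) and \eqref{int}, the number $n$ in Theorem~\ref{slit} is finite.

\subsection{Nodes and weights}

We take $|\sigma|$ large, then $t_0$ large, and then $\eps$ small. Except when we count poles, the constants below do not depend on these three parameters. Put $Y=\log(1/\eta)$ and
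$$
m=\begin{cases}\eta\,(1+\eps Y/\phi),&\gamma=0,\\ \eta\,(1+\eps/\phi),&\gamma\ne0,\end{cases}
\qquad\tau=\eps e^{\sigma m},\qquad x=\phi/\tau,\qquad a=xe^{i\gamma}.
$$
The function $\tau$ will be the local amplitude of the error. Through $a$, the quantities $D,P,h,\kappa$ become functions of $t$. Note that $m'/m=O(\eta+1/t)$. We use these functions up to a point $T_1$, chosen as follows.

If $\gamma=0$, then $\sigma m'=o(\eta)$ as long as $\phi\ge\eps$, so $x'/x\sim-\eta$. Thus $x$ decreases to the value $2$ at a point $T'=T-(\frac12+o(1))\sigma Y(T)$. We put $T_1=T'-Y(T')$. Then $x-2\ge c\eta Y$ and $P=O(Y)$ for $t\le T_1$.

If $\gamma\ne0$, then $T_1$ is the first point at which $|\sigma|m=1$ or $\phi=\eps^3$. By \eqref{int}, $1/t=O(\eta)$ and $\log T_1=O(L)$. With either alternative $\phi(T_1)/\eps\to0$ and $P(T_1)/Y(T_1)\to\infty$.

In both cases, for $t\le T_1$,
\begin{equation}\label{slow}
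|\sigma|m\le1,\qquad\eta(1+P)\le Cm,\qquad x'/x=O(\eta),\qquad\tau'/\tau=O(\eta).
\end{equation}

Let $\psi$ be any real primitive of $D$. Define \emph{nodes} $s_k$ and \emph{cells} $I_k=[b_{k-1},b_k]$ by $\psi(s_k)=k$ and $\psi(b_k)=k+\frac12$. Let $b_-$ be a cell end in $[t_0-2,t_0-1]$, and let $b_+$ be the last cell end before $T_1$. On neighbouring cells $\phi,\eta,m,P$ change by bounded factors. Set
$$
\widetilde A=A+\tau h,\qquad
\mu=A\,ds\big|_{[b_-,\infty)}-\sum_{b_-<s_k<b_+}\widetilde A(s_k)P(s_k)\,\delta_{s_k}.
$$

We need to modify $\mu$ at the left end. Fix a large constant $x_*$, and let $b_*$ be the first cell end at which $x\le x_*$. By Lemma~\ref{per}(i), $\psi$ and $\widetilde A$ are holomorphic in the rectangle $b_-\le\Re w\le b_*$, $|\Im w|\le\pi$, and there $\psi''=O(\eta)$. Thus $\psi(u+iy)=\psi(u)+iyD(u)+O(\eta y^2)$. For $\pm\Im w\ge0$ put
$$
Q_\pm=\widetilde A\big/\bigl(1-e^{\mp2\pi i\psi}\bigr).
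$$
The only poles of $Q_\pm$ are the nodes. On the vertical sides of the rectangle $Q_\pm=O(\phi)$. For $|y|\ge\pi/2$,
\begin{equation}\label{Q}
|Q_\pm(u+iy)|\le C\phi(u)\,x(u)^{-2|y|/\pi}\le C\eps.
\end{equation}
Let $\Gamma_+$ and $\Gamma_-$ be paths from $b_-$ to $b_*$ just above and just below the axis. Since $Q_++Q_-=\widetilde A$, the residue theorem gives the Abel--Plana formula
\begin{equation}\label{AP}
\int_{b_-}^{b_*}f\,d\mu=\sum_\pm\int_{\Gamma_\pm}fQ_\pm\,dw
\end{equation}
for holomorphic $f$. Put
$$
\mu^\flat(f)=\mu(f)-\sum_\pm\int_{b_-}^{b_-\pm i\pi}fQ_\pm\,dw.
$$
From now on $U$ and $V$ are defined for $t\ge t_0$ by \eqref{UV} with $\mu^\flat$ in place of $\mu$.

Expanding the kernels, we see that this changes $\pm U+V$ by a real power series in $\pm e^{-t}=ie^{-w}$. The series is bounded in $\Sigma$. So $\pm U+V$ are still the boundary values of a function $\calC\mu^\flat$ in $\Sigma$ that has jump $A$ and simple poles at the nodes.

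\subsection{Comparison with the periodic problem}

\begin{lemma}\label{comp}
Let $a,\tau,m,P$ be evaluated at a node $s=s_k$. For $t\in I_k$, $t\ge t_0$,
$$
U(t)=\tau U_a(t-s)+O(\eps m),\qquad V(t)-V(b_k)=\tau V_a(t-s)+O(\eps m).
$$
If $b_j,b_k\geq t_0$, and either $j=k-1$ or $|b_j-b_k|\le3$, then $V(b_j)-V(b_k)=O(\eps m)$. The functions $U_a,V_a$ vary by $O(m)$ between $b_k-s$ and $P/2$, and between $b_{k-1}-s$ and $-P/2$.
\end{lemma}

\begin{proof}
We also evaluate $\phi,\eta,Y,D$ at $s$. Let $\mu_k$ be the translate of $\tau\mu_a$ by $s$.

\emph{Case 1: $x(s)\ge2x_*$.} Let $f$ be $\sech(t-\cdot)$ or $\tanh(t-\cdot)-\tanh(t'-\cdot)$, where $t,t'\ge t_0$ are within distance $4$ of $s$. We claim that $\mu^\flat(f)-\mu_k(f)=O(\eps\eta)$.

Push the paths in \eqref{AP} to the boundary of the rectangle. The left side cancels by the definition of $\mu^\flat$. By \eqref{slow}, $b_*-s\ge Y$. So the right side, and the part of $\mu$ beyond $b_*$, contribute $O(\eps e^{-Y})=O(\eps\eta)$. What remains are the residues at $t\pm i\pi/2$, $t'\pm i\pi/2$ and the integrals along $\Im w=\pm\pi$, where $|f|\le Ce^{-|\Re w-s|}$.

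The number $\mu_k(f)$ has the same representation, with integrals over the whole lines and with functions $Q_\pm^0$. These are obtained by replacing $\widetilde A$ by $\tau(a+h)$ and $\psi$ by $k+D(w-s)$. For $|\Re w-s|\le Y$ and $|\Im w|\ge\pi/2$, the bounds \eqref{Q} and $\psi''=O(\eta)$ give
$$
|Q_\pm-Q_\pm^0|\le C\eps\eta\,(1+|w-s|)^2.
$$
The range $|\Re w-s|>Y$ contributes $O(\eps e^{-Y})$. If $s-b_-<Y$, then $s\le2t_0$, and the parts of the lines to the left of $b_-$ contribute $O(\eps/x(s))$. This is $O(\eps\eta)$ for small $\eps$. The claim follows.

For $|b_j-s|\le4$ we have $D(b_j-s)=j-k+\frac12+O(\eta)$. By \eqref{four}, $U_a'$ and $V_a'$ are $O(D)$, and $V_a$ vanishes at half-periods. All assertions follow.

\emph{Case 2: $x(s)<2x_*$.} Now $P\ge c$. Let $t\in I_k$, and let $f$ be $\sech(t-\cdot)$ or $\sech^2(t-\cdot)$. On a unit interval at $u$, the measures $\mu$ and $\mu_k$ have mass $O(\eps e^{|u-t|/2})$. The correction at $u=b_-$ obeys the same bound. So everything outside the window $|u-t|\le2Y$ contributes $O(\eps\eta)$. Inside the window the densities differ by $O(\eta\phi(1+|u-s|))$, which contributes $O(\eta\phi P)$.

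Next we compare the atoms. Let $\delta$ be the supremum of $|P'|$ over the points $u\le T_1$ within distance $C(Y+P)$ of $s$. By Lemma~\ref{per} and the choice of $T_1$,
$$
\delta\le C\min\{\eta e^{P/2},1/Y\}\quad(\gamma=0),\qquad\delta\le C\eta P\le C/|\sigma|\quad(\gamma\ne0).
$$
Pair the atom of $\mu$ at $s_{k+j}$ with the atom of $\mu_k$ at $s+jP$. Their weights are $O(\eps)$ and differ by $O(\eta\phi P+\eps\eta|j|P)$. Their positions differ by $O(\delta j^2P)$.

A pair with $j\ne0$ meets the window only if $|j|P=O(Y)$. In that case the positions differ by $O(\delta Y^2/P)=O(1)$; for $\gamma=0$, consider $P\le Y$ and $P>Y$ separately. So both atoms are at distance at least $(|j|-\frac12)P-O(1)$ from $t$. Summing over $j$, we obtain
$$
\mu^\flat(f)-\mu_k(f)=O\bigl(\eps\eta+\eta\phi P+\eps\delta Pe^{-P/2}\bigr),
$$
apart from the unpaired atoms of $\mu_k$, which correspond to nodes beyond $b_+$.

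Let $\gamma\ne0$. The unpaired atoms lie outside the window, because $P(T_1)/Y(T_1)\to\infty$. Since $\phi P=O(\eps)$, the bound is $O(\eps\eta)$. It applies to $U$ and to $V'$, and integration over $I_k$ gives $O(\eps m)$ for the increments of $V$.

Let $\gamma=0$. Unpaired atoms meet the window only if $x-2=O(\eta Y)$, and then they contribute $O(\eps e^{-P/2})=O(\eps m)$. The displayed bound is $O(\eps\eta P)=O(\eps m)$. This settles $U$. The measure $\Im\mu$ has mass $O(\eta\phi P)$ on each cell, so $\int_{I_k}|V'|=O(\eps m)$, while $V_a=0$.

Finally, the ends of $I_k$ differ from $s\pm P/2$ by $O(\delta P)$. On the intervals in between, $|U_a'|+|V_a'|$ is $O(e^{-P/2})$ if $\gamma=0$, and $O(1/P)$ if $\gamma\ne0$. So the variation there is $O(\eta P)$. Since $V_a(\pm P/2)=0$, we obtain the formula for $V$ and the case $j=k-1$. Only $O(1)$ cells lie within distance $3$ of $b_k$, so the other values of $j$ follow.
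\end{proof}

\subsection{Proof of Theorem~\ref{slit}}

We shall use the following smoothing device. Let $u_0<u_1<\dots<u_q$, with $u_{j+1}-u_j\ge1$ for $j\ge1$, and put $u_{q+1}=\infty$. Let $\Delta$ be a real function with oscillation $o_j$ on $[u_j,u_{j+1}]$. The function
\begin{equation}\label{step}
S(w)=\Delta(u_0)+\frac12\sum_{j=1}^q\bigl(\Delta(u_j)-\Delta(u_{j-1})\bigr)\bigl(1+\coth(w-u_j)\bigr)
\end{equation}
is real on the boundary of the strip, and
$$
|\Delta(t)-S(t\pm i\pi/2)|\le o_i+\sum_jo_{j-1}e^{-2|t-u_j|},\qquad t\in[u_i,u_{i+1}].
$$
For $t<u_0$ the sum alone bounds $|\Delta(u_0)-S|$.

\emph{Step 1: the interval $t\le b_+$.} Let $\Delta=V(b_k)$ on $I_k$, and $\Delta=V(b_+)$ beyond $b_+$. Let $u_0=t_0$, and let $u_q$ be the last node $s_+$. Moving to the left, take as the next point each time the nearest node at distance $\ge1$, as long as it exceeds $t_0$. By Lemma~\ref{comp}, $o_j=O(\eps m(u_j))$. With $S$ from \eqref{step}, put
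$$
R=F_\pm-\calC\mu^\flat+S,\qquad\pm\Im w>0.
$$
The jumps cancel, so $R$ is meromorphic, with simple poles at the nodes only. By Lemma~\ref{comp},
\begin{equation}\label{err}
E(t\pm i\pi/2)=\tau\,(\pm U_a+V_a)(t-s_k)+O(\eps m),\qquad t\in I_k.
\end{equation}
The measure $\mu$ has bounded mass on unit intervals, and so $R$ is a local approximant. For $t\ge b_+$ we have
$$
E=\pm U+\Delta_+ +O(\eps e^{-(t-s_+)}),\qquad\Delta_+(t):=V(t)-V(b_+).
$$
The atoms of $\mu$ also contribute only $O(\eps e^{-(t-s_+)})$ to $U$ and $V'$ there.

If $\sigma<0$, then $\tau\le\eps(1-|\sigma|m/2)$. So \eqref{err} gives $|E|\le\eps(1-c|\sigma|m)$ for $t\le b_+$.

If $\sigma>0$, then $\tau\ge\eps(1+\sigma m)$. On each half-line every cell then supplies two alternation points with $|E|\ge\eps(1+c\sigma m)$. For $\gamma=0$ these are $s_k$ and $b_k$. For $\gamma\ne0$, Lemma~\ref{per}(iv) shows that $\pm U_a+V_a$ takes the value $-1$ in $[-P/2,0]$ and the value $1$ in $[0,P/2]$. By the last assertion of Lemma~\ref{comp}, we may move the corresponding points into $I_k$. Only $O(L)$ cells meet $t\le t_0+2$.

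\emph{Step 2: the end of the proof for $\gamma=0$.} For a level $y\ge2$, the points at which $x=y$ and $\phi/\eps=y$ are $O(1+y^{-1}\log T)$ apart. Integrate this bound with respect to $dD(y)$ up to $y=O(1/\eps)$. Since also $T'-b_+=O(\log T)$, the number of nodes is $n+O(\Lambda)$. This proves (b). Replacing $\psi$ by $\psi+\frac12$ interchanges nodes and cell ends, which proves (c).

To prove (a), let $\sigma<0$ and consider the slack $g=\eps-\phi/2$ on $[b_+,\infty)$. Put $m_+=m(b_+)$. Since $b_+-T\asymp|\sigma|Y(T)$, we have $g(b_+)\asymp|\sigma|\eps m_+$ and $g'=\eta\phi/2=o(g)$. By Lemma~\ref{per}(iii), $e^{-(b_+-s_+)}=O(m_+)$. Hence
$$
U=\phi/2+O(g'+\eps m_+),\qquad\Delta_+'=O\bigl(g'+\eps m_+e^{-(t-b_+)}\bigr),
$$
and so $|E-\Delta_+|\le\eps-g/2$.

Fix a small $c_0>0$. Apply \eqref{step} to $\Delta_+$, with the points $u_j$ given by $g(u_j)=(1+c_0)^jg(b_+)$, and add the result to $R$. This creates $O(\log(1/m_+))=O(\log T)$ poles. For $t\ge b_+$ it cancels $\Delta_+$ up to $O((c_0+1/|\sigma|)g)$. For $t\le b_+$ it changes $E$ by $O((c_0|\sigma|+1)\eps m)$. Taking $c_0$ small and $|\sigma|$ large, we obtain (a).

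\emph{Step 3: the end of the proof for $\gamma\ne0$.} By Lemma~\ref{per},
$$
D(a)-D(e^{i\gamma}\phi/\eps)=O(m\min\{1,\phi/\eps\})=O(\eta),
$$
and $\int^{T_1}\eta=O(L)$. So the number of nodes is $\int_{t_*}^{b_+}D(e^{i\gamma}\phi/\eps)+O(L)$.

Put $x_1=\phi(b_+)/\eps$; then $x_1\to0$ and $b_+-s_+\asymp1/x_1$. For $t\ge b_+$ we have
$$
E=\Delta_++O(\eps x_1),\qquad\Delta_+'=-\pi^{-1}\phi\sin\gamma\,(1+O(\eta)).
$$
Let $H=\eps(1-\sqrt{x_1})$ if $\sigma<0$, and $H=\eps(1+\sqrt{x_1})$ if $\sigma>0$. Define $u_j$ by $\Delta_+(u_j)=-(2j-1)H$, $j\geq1$, as long as this is possible. These points are at least $c/x_1$ away from each other and from $b_+$. Add to $R$ the staircase
\begin{equation}\label{stair}
-H\sum_j\bigl(1+\coth(w-u_j)\bigr).
\end{equation}
For $t\le b_+$ this changes $E$ by $o(\eps m)$. On the interval where $y:=\Delta_+(u_j)-\Delta_+(t)$ lies in $[-H,H]$, the new error is
$$
H\tanh(t-u_j)-y+O(\eps x_1).
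$$
The first two terms have opposite signs. So $|E|\le H+O(\eps x_1)$ on these intervals, and the same bound holds beyond the last of them. At $t=u_j\pm\log(1/x_1)$ the error is $\pm H+O(\eps x_1\log(1/x_1))$. Thus for $\sigma<0$ we have the bound in (a), and for $\sigma>0$ each step supplies two alternation points.

By Lemma~\ref{per}(iv), the number of steps is
$$
\int_{b_+}^\infty D(e^{i\gamma}\phi/\eps)+O\Bigl(1+\frac{\sqrt{x_1}}\eps\int_{b_+}^\infty\phi\Bigr).
$$
The last remainder is $O(1)$. This is clear if $x_1\asymp\eps^2$. Otherwise $x_1\asymp\eta(b_+)$, and we need the bound $\eta(t)^{3/2}\int_t^\infty\phi=O(\phi(t))$. For $\alpha>1$ it follows from \eqref{tail}. For $\alpha=1$ it follows from $\eta\sim1/t$ and $\phi\ge t^{-3/2}$. This proves (a) and (b).

Finally let $\alpha=\infty$ and $\sigma>0$. By \eqref{err} and Lemma~\ref{per}(i), for large $x$,
$$
E(t\pm i\pi/2)=\mp\tau\cos(2\pi\psi(t)\pm\gamma)+O(\eps/x+\eps m).
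$$
Take the points at which the cosine is $1$ or $-1$ and $x$ exceeds a large constant depending on $\lambda$. There $|E|\ge\eps/\lambda$, and the sign is reversed when $\psi$ is replaced by $\psi+\frac12$. By \eqref{tail}, each half-line carries $2n-O(\Lambda+1/\eta(T))=2n-o(T)$ such points. This proves (c). \qed

\subsection{Proof of Theorem~\ref{strong}(iii)}\label{cs}

Fix a small $x_0>0$. Carry out Step~1 with $\sigma<0$, but with $T_1$ defined by $\phi(T_1)=x_0\eps$. The unpaired atoms in Lemma~\ref{comp} now add $O(\eps e^{-c/x_0})$ to the errors. Put $I=\int_{T_1}^\infty D(e^{i\gamma}\phi/\eps)$. Lemma~\ref{glue} gives a real rational $r$ of degree at most $W-2I+O(\Lambda)$. It satisfies $\omega-r=\Delta_++O(\eps x_0)$ for $t\ge b_+$, and $|\omega-r|\le\eps(1+Ce^{-c/x_0})$ on the rest of the circle.

Add to $r$ the staircase \eqref{stair} with $H=\frac34\eps$ and with $\coth(w-u_j)$ replaced by $\coth\frac12(w-u_j)$. The last function has degree one in $z$, and on $\bbT$ it equals $\tanh(t-u_j)\mp i\sech(t-u_j)$. The quantity $y$ of Step~3 has the sign of $t-u_j$, and $|y|\le2H|\tanh(t-u_j)|$. Therefore
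$$
\bigl|H\coth\tfrac12(w-u_j)-y\bigr|^2=H^2-2yH\tanh(t-u_j)+y^2\le H^2.
$$
So the error for $t\ge b_+$ is at most $H+O(\eps x_0)<\eps$. For small $x_0$ there are at most $\frac32I+O(1)$ steps. Hence
$$
N\bigl(\eps(1+Ce^{-c/x_0})\bigr)\le W(\eps)-I/2+O(\Lambda).
$$

Since $\alpha<\infty$, we have $I\ge cx_0T_1$ and $W-2I\le CT_1$, so $I\ge cx_0W$. Also $\Lambda=o(W)$, and by Lemma~\ref{per}(iv), $W(\eps/\lambda)\le\lambda^CW(\eps)$ for $\lambda>1$. For small $x_0$ the gain $cx_0$ exceeds the loss $Ce^{-c/x_0}$. Thus there is a $\lambda>1$ such that $N(\eps/\lambda)\le W(\eps)$ for all small $\eps$. This means that $\limsup d_n/d_n^\bbR\le1/\lambda$. \qed

\end{document}
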